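\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremU}{Theorem}
\newtheorem{theoremM}{Theorem}
\renewcommand{\thetheoremM}{\Alph{theoremM}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title[Equality in Adin's lower bounds]{Equality in Adin's lower bounds\\ for polytopes with cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

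\begin{document}

\begin{abstract}
We study simplicial $d$-polytopes with a rational, fixed-point-free linear symmetry of odd prime order $p$. Adin proved that their $g$-numbers are at least those of a free sum of $(p-1)$-simplices.

We characterize equality in every degree $r<d/2$. It holds exactly when the polytope can be subdivided into one such free sum and simplices, with no interior cell of dimension at most $d-r$. This subdivision is unique, and equality in degree $r$ forces equality in all higher degrees.

As an application, we classify the minimizers of $g_2$ in all dimensions; an additional infinite family appears in dimension four. We also show that equality propagates in Adin's bounds on the $h$-numbers of Cohen--Macaulay complexes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$h$-polynomial} of a $(d-1)$-dimensional simplicial complex $\Delta$ is
\[
h_\Delta(t)=\sum_{j=0}^d h_j(\Delta)t^j=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
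\]
If $\Delta$ is the boundary complex of a simplicial $d$-polytope $P$, we write $h_j(P)=h_j(\Delta)$. The \emph{$g$-numbers} of $P$ are the differences $g_j(P)=h_j(P)-h_{j-1}(P)$ for $0\le j\le d/2$. They are nonnegative by a theorem of Stanley \cite{Sta80}. Murai and Nevo \cite{MN} proved the conjecture of McMullen and Walkup \cite{MW} that $g_r(P)=0$ if and only if $P$ is \emph{$(r-1)$-stacked}, i.e., has a triangulation without interior faces of dimension at most $d-r$.

Symmetry forces larger $g$-numbers. Let $p$ be a prime, let $d=m(p-1)$, and write $[n]=1+t+\dots+t^{n-1}$. We call a $d$-polytope $P\subseteq\RR^d$ \emph{$p$-symmetric} if it is preserved by a linear map $\tau$ of order $p$ with characteristic polynomial $[p]^m$. For a rational polytope, the condition on the characteristic polynomial just says that $\tau$ fixes no nonzero vector. The smallest example is the \emph{free sum} $Q_{p,m}$, the convex hull of $m$ simplices of dimension $p-1$ that lie in complementary subspaces and have their barycenters at the origin. Its $h$-polynomial is $[p]^m$.

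\begin{theoremU}[Stanley \cite{Sta87} for $p=2$, Adin \cite{Adin}]
Every rational $p$-symmetric simplicial polytope $P$ of dimension $d=m(p-1)$ satisfies
\begin{equation}\label{eq:adin}
g_r(P)\ge g_r(Q_{p,m})\qquad\text{for }1\le r\le d/2.
\end{equation}
\end{theoremU}

Rationality of $P$ is not needed, see Proposition~\ref{prop:adin}. This paper is about the polytopes that attain equality in \eqref{eq:adin}.

\medskip

Previous work concerns the centrally symmetric case $p=2$, where $Q_{2,d}$ is the cross-polytope. Klee, Nevo, Novik and Zheng \cite{KNNZ} showed that for $d\geq 4$ the minimizers of $g_2$ arise from the cross-polytope by symmetric stacking, and they conjectured a description of the minimizers of $g_r$. Novik and Zheng \cite{NZ} proved that equality in one degree implies equality in all higher degrees. For $g_2$ beyond polytopes, see \cite{CJT,Eq}. The problem of treating the symmetries considered by Adin is raised in \cite[\S 8.3]{KNNZ}.

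For odd $p$, we know of earlier information only when $m$ is small, and it comes from results that ignore the symmetry. The case $m=1$ is covered by \cite{MN}. For $m=2$ the right-hand side of \eqref{eq:adin} equals $1$, and spheres with $g_r=1$ are studied in \cite{NN,NZ26}. Our main result holds for all $m$.

\begin{theoremM}[see Theorem~\ref{thm:main} below]\label{thmA}
Let $p$ be an odd prime, let $P$ be a $p$-symmetric simplicial polytope of dimension $d=m(p-1)$, and let $1\le r<d/2$. The following are equivalent.
\begin{enumerate}
\item $g_r(P)=g_r(Q_{p,m})$.
\item $g_j(P)=g_j(Q_{p,m})$ for all $r\le j\le d/2$.
\item $P$ has a polytopal subdivision in which one cell is combinatorially equivalent to $Q_{p,m}$, all other cells are simplices, and every cell of dimension at most $d-r$ is a face of $P$.
\end{enumerate}
The subdivision in \textup{(3)} is unique, and hence invariant under $\tau$.
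\end{theoremM}

The main difficulty is to locate the free sum inside $P$. We identify the variables in each vertex orbit, which turns the face ring of $P$ into a monomial algebra. Equality in \eqref{eq:adin} makes the three middle degrees of this algebra a self-dual module. A self-dual set of monomials contains the middle degrees of a box, and a character computation shows that this box is the one belonging to $Q_{p,m}$.

The restriction $r<d/2$ cannot be dropped: for every odd $p$, the statement fails when $m=2$ and $r=d/2$ (Example~\ref{ex:middle}). We do not determine the minimizers in degree $d/2$ when $m\ge2$ and $d\ge6$. For $g_2$, however, we obtain a complete answer.

\begin{theoremM}[see Theorem~\ref{thm:g2} below]\label{thmB}
Let $p$ be an odd prime and let $P$ be a $p$-symmetric simplicial polytope of dimension $d=m(p-1)\ge4$. Then $g_2(P)$ takes its minimal value $\binom m2$ if and only if $P$ arises by symmetric stacking from a linear image of $Q_{p,m}$ or, when $(p,d)=(3,4)$, from a $3$-symmetric polytope whose boundary is the join of a $3$-cycle and a $3k$-cycle.
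\end{theoremM}

\medskip

Adin \cite{AdinThesis} also proved that $h_j(\Delta)\ge h_j(Q_{p,m})$ for Cohen--Macaulay complexes with a free action of $\mathbb Z/p$. For $p=2$, Stanley conjectured that equality propagates here as well, and this was proved in \cite{NZ}. The first step in our proof of Theorem~\ref{thmA} gives the statement for odd primes.

\begin{theoremM}[see Theorem~\ref{thm:CM} below]\label{thmC}
Let $p$ be an odd prime and let $\Delta$ be a complex of dimension $d-1$, with $d=m(p-1)$, that is Cohen--Macaulay over $\CC$ and has a free action of $\mathbb Z/p$. If $h_r(\Delta)=h_r(Q_{p,m})$ for some $1\le r<d$, then $h_j(\Delta)=h_j(Q_{p,m})$ for all $j\ge r$, and $\Delta$ contains an invariant copy of the boundary complex of $Q_{p,m}$.
\end{theoremM}

\medskip

Section~\ref{sec:setup} fixes notation and restates equality in \eqref{eq:adin} as the triviality of a representation. Section~\ref{sec:prop} shows that this triviality passes to higher degrees and proves Theorem~\ref{thmC}. In Section~\ref{sec:core} we find the free sum, and in Section~\ref{sec:sub} we construct the subdivision and prove Theorem~\ref{thmA}. Section~\ref{sec:g2} contains Theorem~\ref{thmB} and the examples in the middle degree.

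\section{Polytopes, face rings and cyclic actions}\label{sec:setup}

From now on $p$ is an odd prime and $G=\langle\tau\rangle$ is a group of order $p$. We fix $m\ge1$ and put
\[
d=m(p-1),\qquad e=d/2,\qquad Q=Q_{p,m}.
\]
Note that $e$ is an integer, and that $p\le e+1$ if $m\ge2$.

\subsection{Definitions}

A \emph{missing face} of a simplicial complex $\Delta$ is an inclusion-minimal set of vertices that is not a face. Let $S=\CC[x_v: v\text{ a vertex of }\Delta]$. The \emph{face ring} is $\CC[\Delta]=S/I_\Delta$, where $I_\Delta$ is generated by the monomials $x_F=\prod_{v\in F}x_v$ of the missing faces. We put $\ell=\sum_vx_v$. Our references for face rings are \cite{BH,StaBook}.

For a subspace $L\subseteq S_1$ and a graded $S$-module $M$, let $H_i(L;M)=\Tor_i^S(M,S/(L))$ be the Koszul homology. Its part of degree $j$ is a subquotient of $\bigwedge^iL\otimes M_{j-i}$, and depends only on the part of $M$ in degrees at most $j$.

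Suppose that $\Delta$ is the boundary complex of a simplicial $d$-polytope $P\subseteq\RR^d$ with the origin in its interior. The forms $\sum_vf(v)x_v$, where $f\colon\RR^d\to\CC$ is linear, make up a space $\Theta_P$ spanned by a linear system of parameters. Put
\[
A(P)=\CC[\Delta]/(\Theta_P),\qquad B(P)=A(P)/(\ell).
\]
The ring $\CC[\Delta]$ is Gorenstein. Hence $A(P)$ satisfies Poincar\'e duality with top degree $d$, and $\dim A(P)_j=h_j(P)$.

\begin{theorem}[Hard Lefschetz theorem \cite{Sta80,McM93}]\label{thm:HL}
For $0\le j\le e$, multiplication by $\ell^{d-2j}$ is an isomorphism $A(P)_j\to A(P)_{d-j}$. In particular, $\dim B(P)_j=g_j(P)$ for $j\le e$, and $B(P)_j=0$ for $j>e$.
\end{theorem}

\subsection{Group actions}

An action of $G$ on $\Delta$ is \emph{free} if $\tau$ maps no nonempty face to itself. Every vertex orbit then has $p$ elements and is not a face. If $P$ is $p$-symmetric, then $\tau$ fixes only the origin. Taking barycenters shows that the origin is interior to $P$ and that $G$ acts freely on the boundary complex.

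Let $G$ act freely on $\Delta$. We write $U^\chi$ for the isotypic component of a representation $U$ at a character $\chi\colon G\to\CC^*$. Choose a vertex $v_O$ in each vertex orbit $O$, and put
\begin{equation}\label{eq:fourier}
y_{O,\chi}=\sum_{\gamma\in G}\chi(\gamma)^{-1}x_{\gamma v_O},\qquad\text{so that}\qquad x_{\gamma v_O}=\frac1p\sum_\chi\chi(\gamma)\,y_{O,\chi}.
\end{equation}
The forms $y_{O,\chi}\in S_1^\chi$ are a basis of $S_1$. Monomials in them will be called \emph{$y$-monomials}; each of them lies in one isotypic component. We write $s_O=y_{O,1}$, so that $\ell=\sum_Os_O$, and we let $Y$ be the span of all $y_{O,\chi}$ with $\chi\ne1$.

The \emph{type} of a monomial, in the $x_v$ or in the $y_{O,\chi}$, is the vector $\alpha=(\alpha_O)_O$ that counts its factors belonging to each orbit. The substitutions \eqref{eq:fourier} preserve types.

\begin{definition}
Let $\TT(\Delta)$ be the set of vectors $\alpha$ of nonnegative integers such that every vertex set $F$ with $|F\cap O|\le\alpha_O$ for all $O$ is a face of $\Delta$.
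\end{definition}

The set $\TT(\Delta)$ is closed under decreasing entries, and its members have entries at most $p-1$. Modulo $Y$, every $x_v$ with $v\in O$ becomes $s_O/p$. This gives the following description.

\begin{lemma}\label{lem:monomial}
The ring $\CC[\Delta]/(Y)$ is a quotient of the polynomial ring in the $s_O$ by a monomial ideal, with basis $\{s^\alpha:\alpha\in\TT(\Delta)\}$.
\end{lemma}

\subsection{Adin's inequalities}

We call a $G$-stable subspace $\Theta\subseteq S_1$ \emph{admissible} if it is spanned by a linear system of parameters for $\CC[\Delta]$, contains no nonzero invariant, and contains each nontrivial character $m$ times. In particular $\Theta\subseteq Y$. If $P$ is $p$-symmetric, then $\Theta_P$ is admissible.

The next proposition is the argument of Stanley and Adin. We recall it because we need its equality case. For the character formula used in the proof, see also \cite[proof of Theorem 1.4]{Ste} and \cite[\S3.2]{DD}.

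\begin{proposition}\label{prop:adin}\leavevmode
\begin{enumerate}
\item Let $\Delta$ be a $(d-1)$-dimensional Cohen--Macaulay complex with a free action of $G$, let $\Theta$ be admissible, and put $A=\CC[\Delta]/(\Theta)$. Then $\tr(\tau\,|\,A_j)=h_j(Q)$. Moreover $h_j(\Delta)\ge h_j(Q)$, with equality if and only if $G$ acts trivially on $A_j$.
\item Let $P$ be a $p$-symmetric simplicial $d$-polytope and let $j\le e$. Then $g_j(P)\ge g_j(Q)$, with equality if and only if $G$ acts trivially on $B(P)_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Cohen--Macaulay property gives $\CC[\Delta]\cong A\otimes\operatorname{Sym}(\Theta)$ as graded representations. The element $\tau$ permutes the monomial basis of $\CC[\Delta]$ and fixes only the monomial $1$. Therefore
\[
\sum_j\tr(\tau\,|\,A_j)\,t^j=\det(1-t\tau\,|\,\Theta)=[p]^m.
\]
The trace of $\tau$ is a sum of roots of unity, so it equals the dimension only if $\tau$ acts as the identity, and here it is otherwise smaller. This proves (1). Since $\ell$ is invariant, Theorem~\ref{thm:HL} gives $\tr(\tau\,|\,B(P)_j)=g_j(Q)$, and (2) follows in the same way.
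\end{proof}

\section{Propagation of equality}\label{sec:prop}

For $p=2$, Novik and Zheng \cite{NZ} derive the propagation of equality from the fact that the relevant stresses are polynomials in the orbit sums. We also aim for a reduction to orbit sums. When $p$ divides $r$, we have to exclude products of forms that all have the same nontrivial character, and we do so by polarization.

\subsection{The polarization argument}

\begin{lemma}\label{lem:prop}
Let $G$ act freely on $\Delta$, and let $L\subseteq S_1$ be a $G$-stable subspace. Assume that either
\begin{enumerate}
\item[(a)] $L^G=0$, or
\item[(b)] $L^G=\CC\ell$, and for each $\chi\ne1$ the space $L$ contains a form $\sum_Oc_Oy_{O,\chi}$ with all $c_O\ne0$.
\end{enumerate}
Put $R=\CC[\Delta]/(L)$. If $G$ acts trivially on $R_r$ for some $r\ge1$, then it acts trivially on $R_j$ for all $j\ge r$.
\end{lemma}

\begin{proof}
It suffices to treat $j=r+1$. Suppose that $R_{r+1}^\chi\ne0$ for some $\chi\ne1$, and abbreviate $y_O=y_{O,\chi}$. Let $\mu$ be a $y$-monomial of degree $r+1$ and character $\chi$ that is nonzero in $R$. Deleting any factor from $\mu$ leaves a nonzero element of $R_r$, which must be invariant. Thus every factor of $\mu$ has character $\chi$. In other words, $\mu$ is a monomial $y^\alpha$ in the $y_O$, and $\chi^r=1$.

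Take a nonzero linear functional on $R_{r+1}^\chi$, extend it by zero to the other isotypic components, and compose it with multiplication by a suitable $y_O$. We obtain a nonzero functional $\omega$ on $S_r$ that vanishes on $I_\Delta+(L)$ and on all $y$-monomials other than the $y^\alpha$. By \eqref{eq:fourier}, its value on a monomial in the $x_v$ of type $\alpha$ is a nonzero multiple of $\omega(y^\alpha)$. Hence
\begin{equation}\label{eq:type}
\omega(y^\alpha)=0\quad\text{whenever $I_\Delta$ contains a monomial in the $x_v$ of type $\alpha$.}
\end{equation}

Let $c_O=1$ in case (a), and let $c_O$ be as in the hypothesis in case (b). Define a functional $\eta$ on $S_r$ by
\[
\eta(s_Oy^\beta)=c_O\,\omega(y_Oy^\beta)\qquad\text{for }|\beta|=r-1,
\]
and $\eta=0$ on all other $y$-monomials. Then $\eta\ne0$. Its value on any $y$-monomial of type $\alpha$ is a multiple of $\omega(y^\alpha)$, so $\eta$ vanishes on $I_\Delta$ by \eqref{eq:type}.

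We check that $\eta$ vanishes on $\theta S_{r-1}$ for each $\theta\in L^\psi$. This is clear if $\psi\notin\{1,\chi\}$. If $\psi=\chi$, the only products to consider are
\[
\eta(\theta s_Oy^\beta)=c_O\,\omega(\theta y_Oy^\beta)=0.
\]
If $\psi=1$, we may assume that we are in case (b) and that $\theta=\ell$. The only products to consider are then
\[
\eta(\ell y^\beta)=\omega\Bigl(\Bigl(\sum_Oc_Oy_O\Bigr)y^\beta\Bigr)=0.
\]
So $\eta$ descends to $R_r$, where it is nonzero on the component of character $\chi^{r-1}=\chi^{-1}\ne1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:prop}
Let $P$ be a $p$-symmetric simplicial $d$-polytope with $g_r(P)=g_r(Q)$ for some $1\le r\le e$. Then $g_j(P)=g_j(Q)$ for $r\le j\le e$.
\end{corollary}

\begin{proof}
Moving the vertices $v_O$ slightly, and their translates accordingly, does not change the boundary complex. For each $\chi\ne1$, choose a nonzero linear map $f_\chi\colon\RR^d\to\CC$ with $f_\chi\circ\gamma=\chi(\gamma)^{-1}f_\chi$ for all $\gamma\in G$. After a small move we have $f_\chi(v_O)\ne0$ for all $\chi$ and $O$. Since $\sum_Of_\chi(v_O)y_{O,\chi}\in\Theta_P$, the space $L=\Theta_P+\CC\ell$ satisfies condition (b). Now apply Lemma~\ref{lem:prop} and Proposition~\ref{prop:adin}(2).
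\end{proof}

\subsection{Cohen--Macaulay complexes}

\begin{theorem}\label{thm:CM}
Let $\Delta$ be a $(d-1)$-dimensional complex that is Cohen--Macaulay over $\CC$ and has a free action of $G$. Suppose that $h_r(\Delta)=h_r(Q)$ for some $1\le r<d$. Then $h_j(\Delta)=h_j(Q)$ for all $j\ge r$. Moreover, there are $m$ vertex orbits such that every subset of their union that contains no whole orbit is a face of $\Delta$.
\end{theorem}

\begin{proof}
We first check that an admissible space exists. Consider the $d$ forms
\[
\theta_{\chi,i}=\sum_Oc_{O,\chi,i}\,y_{O,\chi},\qquad\chi\ne1,\quad1\le i\le m.
\]
By the Kind--Kleinschmidt criterion \cite[Lemma III.2.4]{StaBook}, they are a system of parameters if their coefficient matrix on each facet $F$ is nonsingular. This will hold for generic $c_{O,\chi,i}$ once it holds, for each $F$, for some choice of them.

List the pairs $(\chi,i)$ so that the characters repeat with period $p-1$. Cut the list into consecutive blocks, one of length $|F\cap O|\le p-1$ for each $O$. Put $c_{O,\chi,i}=1$ if $(\chi,i)$ is in the block of $O$, and $0$ otherwise. The coefficient matrix on $F$ is then block diagonal, and its blocks are square submatrices of the character table of $G$. All such submatrices are nonsingular by Chebotar\"ev's theorem \cite{SL}.

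Let $\Theta$ be admissible and put $A=\CC[\Delta]/(\Theta)$. By Proposition~\ref{prop:adin}(1) and Lemma~\ref{lem:prop}, the group $G$ acts trivially on $A_j$ for $j\ge r$. This gives the first assertion.

In particular $G$ acts trivially on $A_{d-1}$ and $A_d$, so $YA_{d-1}=0$. As $\dim A_d=1$, Lemma~\ref{lem:monomial} provides $\alpha\in\TT(\Delta)$ with $|\alpha|=d$. Lowering a nonzero entry of $\alpha$ gives a member of $\TT(\Delta)$ of degree $d-1$, and there are at most $\dim A_{d-1}=m$ of those. So $\alpha$ has at most $m$ nonzero entries. They are at most $p-1$ and add up to $m(p-1)$, so there are exactly $m$ of them, all equal to $p-1$.
\end{proof}

\section{Locating the free sum}\label{sec:core}

In this section $m\ge2$, and $P$ is a $p$-symmetric simplicial $d$-polytope with $g_r(P)=g_r(Q)$ for some $1\le r\le e-1$. Let $\Delta$ be its boundary complex, and put
\[
A=A(P),\qquad N=YA,\qquad C=A/N=\CC[\Delta]/(Y).
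\]
By Corollary~\ref{cor:prop} and Proposition~\ref{prop:adin}(2), the group $G$ acts trivially on $B(P)_j$ for all $j\ge r$. Equivalently,
\begin{equation}\label{eq:onto}
A_j^\chi=\ell A_{j-1}^\chi\qquad\text{for all }\chi\ne1\text{ and }j\ge r.
\end{equation}

\subsection{Self-duality in the middle degrees}

Let $M=C_{e-1}\oplus C_e\oplus C_{e+1}$, regarded as a subquotient of the module $C$. Let $M^\vee$ be the dual module, graded so that the dual of $C_j$ has degree $d-j$.

\begin{proposition}\label{prop:dual}
We have $\dim C_j=h_j(Q)$ for $|j-e|\le1$, and $M\cong M^\vee$ as graded modules.
\end{proposition}

\begin{proof}
We first show that $N_j=\ell N_{j-1}$ for $j\ge e$. The space $N_j$ is spanned by products $y\mu$, where $y=y_{O,\chi}$ with $\chi\ne1$ and $\mu$ is a $y$-monomial. If $\mu$ has nontrivial character, then $\mu\in\ell A_{j-2}$ by \eqref{eq:onto}, because $j-1\ge r$. Otherwise $y\mu\in A_j^\chi=\ell A_{j-1}^\chi$, and $A^\chi\subseteq N$. In both cases $y\mu\in\ell N_{j-1}$. Since $\ell^2$ is injective on $A_{e-1}$, we obtain $G$-equivariant isomorphisms
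\begin{equation}\label{eq:iso}
N_{e-1}\xrightarrow{\ \ell\ }N_e\xrightarrow{\ \ell\ }N_{e+1}.
\end{equation}

For $x\in A_1$, let $T_x=\ell^{-1}x$, an endomorphism of $N_e$. For $a\in N_{e-1}$ we have $T_x(\ell a)=xa$, and so $T_{x'}T_x(\ell a)=\ell^{-1}(x'xa)$. Thus the operators $T_x$ commute. The space $N_e$ is the direct sum of their joint generalized eigenspaces, which are indexed by linear functionals $\lambda$ on $A_1$ with $\lambda(\ell)=1$. The group $G$ permutes these spaces.

We claim that no $G$-invariant $\lambda$ occurs. Otherwise, a joint eigenvector $\ell a$ gives a nonzero $a\in A_{e-1}$ with $xa=\lambda(x)\ell a$ for all $x\in A_1$. Then
\begin{equation}\label{eq:eigen}
z_1\cdots z_{e+1}\,a=\lambda(z_1)\cdots\lambda(z_{e+1})\,\ell^{e+1}a\qquad\text{for all }z_i\in A_1.
\end{equation}
By Poincar\'e duality the left-hand side is not always zero, so $\ell^{e+1}a\ne0$. Since $\lambda(\ell)=1$, there is a vertex $v$ with $\lambda(x_v)\ne0$. By invariance, $\lambda$ takes the same value on all variables in the orbit $O$ of $v$. As $p\le e+1$, equation \eqref{eq:eigen} gives $x_O\ell^{e+1-p}a\ne0$. But $O$ is not a face, so $x_O=0$. This proves the claim.

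It follows that $\tau$ fixes none of the generalized eigenspaces, and so it has trace zero on $N_e$. By \eqref{eq:iso}, the same holds on $N_{e-1}$ and $N_{e+1}$. Since $G$ acts trivially on $C$, Proposition~\ref{prop:adin}(1) gives $\dim C_j=\tr(\tau\,|\,A_j)=h_j(Q)$ for $|j-e|\le1$.

Now let $E\subseteq A$ be the annihilator of $N$. Poincar\'e duality identifies the module $E$ with the dual of $C$, with $E_j=(C_{d-j})^*$. It remains to show that the natural map $E_j\to C_j$ is bijective for $|j-e|\le1$. Both sides have dimension $h_j(Q)=h_{d-j}(Q)$, and the kernel is $E_j\cap N_j$.

The space $E_e\cap N_e$ is the common kernel of the $T_y$ with $y\in Y$. If it were nonzero, it would contain a joint eigenvector whose eigenvalue vanishes on $Y$ and is therefore invariant. So $E_e\cap N_e=0$. Multiplication by $\ell$ embeds $E_{e-1}\cap N_{e-1}$ into $E_e\cap N_e$, so this space vanishes too. Finally, the map in degree $e+1$ is the transpose of the map in degree $e-1$.
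\end{proof}

\subsection{Boxes of monomials}

We compare vectors coordinatewise, and write $\epsilon_O$ for the unit vectors.

\begin{lemma}\label{lem:box}
There is a vector $\beta\geq 0$ with $|\beta|=d$ such that $\TT(\Delta)$ contains every $\alpha$ with $0\le\alpha\le\beta$ and $|\alpha|\le e+1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of $\alpha\in\TT(\Delta)$ with $e-1\le|\alpha|\le e+1$. By Lemma~\ref{lem:monomial}, the module $M$ has basis $\{s^\alpha:\alpha\in\mathcal P\}$. Let $\{u_\alpha\}$ be the dual basis of $M^\vee$. Then $s_Ou_\alpha=u_{\alpha-\epsilon_O}$ if $\alpha-\epsilon_O\in\mathcal P$, and $s_Ou_\alpha=0$ otherwise. Both modules are multigraded, with $s^\alpha$ in degree $\alpha$ and $u_\alpha$ in degree $-\alpha$.

Let $\phi\colon M\to M^\vee$ be a graded isomorphism, with inverse $\phi'$. Write $\phi=\sum_\beta\phi_\beta$ and $\phi'=\sum_\beta\phi'_\beta$ as sums of multihomogeneous module maps. Here $|\beta|=d$, the map $\phi_\beta$ sends $s^\alpha$ to a multiple of $u_{\beta-\alpha}$, and $\phi'_\beta$ sends $u_{\beta-\alpha}$ to a multiple of $s^\alpha$. Taking the part of multidegree zero in $\phi'\phi$ gives $\sum_\beta\phi'_\beta\phi_\beta=\mathrm{id}$. Since $M\ne0$, we can fix $\beta$ such that
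\[
\mathcal K=\{\alpha\in\mathcal P:\phi'_\beta\phi_\beta(s^\alpha)\ne0\}
\]
is nonempty. The module map $\phi'_\beta\phi_\beta$ is diagonal in the basis $\{s^\alpha\}$. So if $\alpha$ and $\alpha+\epsilon_O$ both lie in $\mathcal P$, then both or neither lie in $\mathcal K$.

Let $\alpha\in\mathcal K$. Then $\beta-\alpha\in\mathcal P$, and in particular $0\le\alpha\le\beta$. If $|\alpha|\ge e$ and $\alpha_O>0$, then $\alpha-\epsilon_O$ lies in $\mathcal P$, and hence in $\mathcal K$. If $|\alpha|\le e$ and $\alpha_O<\beta_O$, then $\beta-\alpha-\epsilon_O\in\mathcal P$, so
\[
\phi_\beta(s_Os^\alpha)=s_O\phi_\beta(s^\alpha)\ne0.
\]
Thus $\alpha+\epsilon_O$ lies in $\mathcal P$, and hence in $\mathcal K$.

These two kinds of steps connect all vectors $0\le\alpha\le\beta$ with $e-1\le|\alpha|\le e+1$, so all of them lie in $\mathcal K$. The vectors of smaller degree lie in $\TT(\Delta)$ because that set is closed under decreasing entries.
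\end{proof}

\begin{lemma}\label{lem:count}
The vector $\beta$ has exactly $m$ nonzero entries, all equal to $p-1$.
\end{lemma}

\begin{proof}
Since $p\le e+1$ and $p\epsilon_O\notin\TT(\Delta)$, all entries of $\beta$ are at most $p-1$. Let $n(\beta)$ be the coefficient of $t^e$ in $\prod_O[\beta_O+1]$. It counts the vectors $0\le\alpha\le\beta$ of degree $e$, so $n(\beta)\le\dim C_e=h_e(Q)$.

Suppose that $\beta$ is not of the stated form. As $|\beta|$ is divisible by $p-1$, it has two entries $a,b$ with $0<a\le b<p-1$. We have
\[
[a+1][b+1]=[a][b+2]+t^a[b-a+1].
\]
The product of the last term with the remaining factors has positive coefficients on an interval of degrees centered at $e$. So replacing $(a,b)$ by $(a-1,b+1)$ strictly decreases $n(\beta)$. After finitely many such steps we reach a vector of the stated form, for which the coefficient is $h_e(Q)$. Hence $n(\beta)>h_e(Q)$, a contradiction.
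\end{proof}

\subsection{Missing faces}

The next lemma is an equivariant form of the known bound on the number of large missing faces in terms of $g$-numbers, see \cite{Nagel}.

\begin{lemma}\label{lem:missing}
Every missing face $F$ of $\Delta$ with $e+2\le|F|\le d-r+1$ is $G$-invariant.
\end{lemma}

\begin{proof}
Let $k=|F|$ and $L=\Theta_P+\CC\ell$. Let $I'$ be generated by the monomials of the missing faces with fewer than $k$ elements. The module $I_\Delta/I'$ vanishes below degree $k$, and its part $U$ of degree $k$ is the permutation representation on the missing faces of size $k$. There is a $G$-equivariant exact sequence
\[
H_1(L;\CC[\Delta])_k\longrightarrow U\longrightarrow\bigl(S/(I'+(L))\bigr)_k.
\]
The ring on the right agrees with $B(P)$ in degree $e+1<k$. So it vanishes in that degree, and hence in degree $k$.

Since $\Theta_P$ is spanned by a regular sequence, the term on the left is the kernel of $\ell\colon A_{k-1}\to A_k$. By Theorem~\ref{thm:HL}, this kernel is isomorphic as a representation to $B(P)_{d+1-k}$, on which $G$ acts trivially because $d+1-k\ge r$. So $G$ acts trivially on $U$.
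\end{proof}

\begin{proposition}\label{prop:core}
There is a union $W$ of $m$ vertex orbits such that every subset of $W$ with at most $d-r+1$ elements that contains no whole orbit is a face of $\Delta$.
\end{proposition}

\begin{proof}
Let $W$ be the union of the orbits $O$ with $\beta_O\ne0$. A minimal counterexample $F\subseteq W$ is a missing face. By Lemmas~\ref{lem:box} and~\ref{lem:count} it has at least $e+2$ elements. By Lemma~\ref{lem:missing} it is invariant, so it contains an orbit, which is a contradiction.
\end{proof}

\section{The subdivision}\label{sec:sub}

\subsection{Filling in simplices}

We now adapt the strategy of Murai and Nevo \cite{MN}, who show that a complex obtained by filling in simplices is Cohen--Macaulay. Our complex will have a hole, so we work with an ideal of its face ring instead. The first lemma is a standard application of Radon's theorem, compare \cite{McM04,MN}.

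\begin{lemma}\label{lem:radon}
Let $P$ be a simplicial $d$-polytope with boundary complex $\Delta$, and let $k\ge e+1$. Let $X$ be the complex of all vertex sets whose subsets of size at most $k$ belong to $\Delta$. Then the members of $X$ are affinely independent, and their convex hulls form a geometric simplicial complex.
\end{lemma}

\begin{proof}
If not, there is a nonzero affine dependence whose positive and negative parts are both supported on members of $X$. Choose one with minimal support. It involves at most $d+2$ vertices, so one of the two parts has at most $e+1$ vertices and is a face of $P$. But a face of $P$ does not meet the convex hull of the remaining vertices.
\end{proof}

The second lemma takes the place of the crystallization principle used in \cite{MN}.

\begin{lemma}\label{lem:regular}
Let $J=F_0/Z$, where $F_0$ is a finitely generated graded free $S$-module and $Z$ is generated in degrees at most $k$. Let $L\subseteq S_1$ be a subspace such that $(J/LJ)_j=0$ for $j\ge k-1$ and $H_1(L;J)_j=0$ for $j\le k$. Then $H_1(L;J)=0$.
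\end{lemma}

\begin{proof}
Put $S'=S/(L)$ and let $Z'$ be the kernel of $F_0/LF_0\to J/LJ$. There is an exact sequence of $S'$-modules
\[
0\to H_1(L;J)\to Z/LZ\to Z'\to0.
\]
It gives an exact sequence
\[
\Tor_1^{S'}(Z',\CC)\to H_1(L;J)\otimes_{S'}\CC\to(Z/LZ)\otimes_{S'}\CC.
\]
The right term lives in degrees at most $k$. The left term equals $\Tor_2^{S'}(J/LJ,\CC)$, a subquotient of $\bigwedge^2S'_1\otimes J/LJ$, so it also lives in degrees at most $k$. Thus $H_1(L;J)$ is generated in degrees in which it vanishes.
\end{proof}

\subsection{Main theorem}

\begin{definition}
A simplicial $d$-polytope $P$ is \emph{$(r-1)$-stacked over} a $d$-polytope $P_0$ if it has a polytopal subdivision in which $P_0$ is a cell, all other cells are simplices, and every cell of dimension at most $d-r$ is a face of $P$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $P$ be a $p$-symmetric simplicial $d$-polytope and let $1\le r\le e-1$. The following are equivalent.
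\begin{enumerate}
\item $g_r(P)=g_r(Q)$.
\item $g_j(P)=g_j(Q)$ for $r\le j\le e$.
\item $P$ is $(r-1)$-stacked over a polytope $P_0$ that is combinatorially equivalent to $Q$.
\end{enumerate}
In this case the subdivision is unique. One can take for $P_0$ the convex hull of $m$ vertex orbits, and this polytope is linearly isomorphic to $Q$. If $m=1$, all of this also holds for $r=e$.
\end{theorem}

\begin{proof}
It is clear that (2) implies (1). Assume (3). Replace $P_0$ by the cone over its boundary from an interior point. This gives a simplicial $d$-ball with the same boundary as $P$. Let $h^\circ(t)$ be the sum of $t^{|F|}(1-t)^{d+1-|F|}$ over the interior faces $F$ of the ball. The Dehn--Sommerville relations for balls \cite{MW,McM04} give
\[
g_j(P)=h^\circ_{d+1-j}-h^\circ_j.
\]
The faces containing the cone point contribute $t[p]^m$ to $h^\circ(t)$. All other interior faces have at least $d-r+2$ vertices. So for $r\le j\le e$ we get $g_j(P)=h_{d-j}(Q)-h_{j-1}(Q)=g_j(Q)$, which is (2).

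From now on assume (1). If $m=1$, then $g_r(P)=0$, and $P$ has a unique triangulation without interior faces of dimension at most $d-r$ by \cite{MN}. This triangulation is invariant. The vertex set of the simplex that has the origin in its relative interior is a union of orbits, and it has at most $d+1=p$ elements. So it is a single orbit, and we are done. This argument and the previous one also apply when $r=e$.

Let $m\ge2$ and put $k=d-r+1$, so that $k\ge e+2\ge p+1$. Let $X$ be the complex of Lemma~\ref{lem:radon}, with support $|X|\subseteq P$, and let $W$ be as in Proposition~\ref{prop:core}. We will show that $X$ and $P_0=\conv W$ form the required subdivision.

\smallskip
\emph{The central cell.}
Since $p\le k$, the subcomplex $\Sigma$ of $X$ induced on $W$ consists exactly of the subsets of $W$ that contain no orbit. It is the join of $m$ boundaries of $(p-1)$-simplices, hence a $(d-1)$-sphere. By Lemma~\ref{lem:radon} it is embedded in the linear span of $W$, so $W$ spans $\RR^d$. The vectors in an orbit add up to zero, so each orbit spans at most $p-1$ dimensions. The $m$ orbits therefore span complementary subspaces of dimension $p-1$. Thus $P_0$ is linearly isomorphic to $Q$, with boundary complex $\Sigma$.

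A simplex of $X$ that meets the interior of $P_0$ cannot cross the subcomplex $\Sigma$. It would then have all its vertices in $W$ and belong to $\Sigma$. So the interior of $P_0$ is a bounded component of $\RR^d\setminus|X|$. We must show that there is no other.

\smallskip
\emph{A regular sequence.}
Let $J$ be the kernel of $\CC[X]\to\CC[\Sigma]$, and put $L=\Theta_P+\CC\ell$. We check the hypotheses of Lemma~\ref{lem:regular}.

We have $J\cong\mathfrak a/(\mathfrak a\cap I_X)$, where $\mathfrak a=(x_v:v\notin W)$. The relations among the generators of $\mathfrak a$ have degree $2$. The ideal $\mathfrak a\cap I_X$ is generated by the $x_F$ for missing faces $F\not\subseteq W$ of $X$, and by the $x_vx_O$ for $v\notin W$ and orbits $O\subseteq W$. So $J$ is generated in degree $1$, with relations in degrees at most $k$.

The rings $\CC[X]$ and $\CC[\Delta]$ agree in degrees at most $k$. A basis of $\Theta_P$ is a regular sequence on both $\CC[\Delta]$ and $\CC[\Sigma]$, since $\Theta_P$ restricts to $\Theta_{P_0}$. Hence, for $j\le k$, we have $H_1(\Theta_P;J)_j=0$, and $K=J/\Theta_PJ$ fits into an exact sequence
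\[
0\to K_j\to A(P)_j\to A(P_0)_j\to0.
\]
In particular, $H_1(L;J)_j$ is the kernel of $\ell\colon K_{j-1}\to K_j$ for $j\le k$.

By (1), the surjection $B(P)_r\to B(P_0)_r$ is bijective. So $K_r\subseteq\ell A(P)_{r-1}$. As $\ell$ is injective on $A(P_0)_{r-1}$, it follows that $K_r=\ell K_{r-1}$. Since $J$ is generated in degree $1$, we get $(J/LJ)_j=0$ for all $j\ge r$, and in particular for $j\ge k-1$.

For $r\le j\le k$ we now have $K_{j-1}=\ell^{j-r}K_{r-1}$. Since $j-r+1\le d-2(r-1)$, Theorem~\ref{thm:HL} shows that $\ell^{j-r+1}$ is injective on $A(P)_{r-1}$. So $\ell$ is injective on $K_{j-1}$. For $j<r$, it is injective on all of $A(P)_{j-1}$. Thus $H_1(L;J)_j=0$ for $j\le k$.

Lemma~\ref{lem:regular} gives $H_1(L;J)=0$. So either $J=0$, or a basis of $L$ is a $J$-regular sequence of length $d+1$ \cite[\S1.6]{BH}.

\smallskip
\emph{There is only one hole.}
In either case the local cohomology module $H^d_{\mathfrak m}(J)$ vanishes, where $\mathfrak m$ is the graded maximal ideal of $S$. Hence $H^d_{\mathfrak m}(\CC[X])$ embeds into $H^d_{\mathfrak m}(\CC[\Sigma])$. In degree zero, Hochster's formula \cite[Theorem 5.3.8]{BH} gives
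\[
\dim\widetilde H^{d-1}(X;\CC)\le\dim\widetilde H^{d-1}(\Sigma;\CC)=1.
\]
By Alexander duality, $\RR^d\setminus|X|$ has at most one bounded component. Since $\partial P\subseteq|X|$, we conclude that $P=|X|\cup P_0$. Every face of $X$ of dimension at most $d-r$ belongs to $\Delta$ by definition. This proves (3).

\smallskip
\emph{Uniqueness.}
Consider any subdivision as in (3), with distinguished cell $P_1$. Its other cells belong to $X$, so they miss the interior of $P_0$. Hence $P_0\subseteq P_1$. Each of these two polytopes is the convex hull of $mp$ vertices of $P$, so $P_0=P_1$. The other cells form a subcomplex of $X$ with support $|X|$, which must be $X$.
\end{proof}

\begin{remark}
By uniqueness, the subdivision is invariant under every linear symmetry of $P$. In particular, if the action of $G$ extends to a larger group, such as one of the cyclic groups of prime power order considered in \cite{Adin}, then that group preserves the subdivision.
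\end{remark}

\section{The minimizers of $g_2$ and the middle degree}\label{sec:g2}

A \emph{symmetric stacking} of a $p$-symmetric simplicial polytope attaches shallow pyramids to the $p$ facets in one orbit, so that the result is again a $p$-symmetric simplicial polytope. Note that $g_2(Q)=\binom{m+1}{2}-m=\binom m2$.

\begin{theorem}\label{thm:g2}
Let $P$ be a $p$-symmetric simplicial polytope of dimension $d\ge4$. Then $g_2(P)=\binom m2$ if and only if $P$ is obtained by a sequence of symmetric stackings from a $p$-symmetric polytope $P_0$ such that either
\begin{enumerate}
\item $P_0$ is linearly isomorphic to $Q$, or
\item $(p,d)=(3,4)$, and the boundary complex of $P_0$ is the join of a $3$-cycle and a $3k$-cycle for some $k\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Stacking preserves $g_2$, and the join of a $3$-cycle with any cycle has $g_2=1$. So the condition is sufficient.

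Assume that $g_2(P)=\binom m2$. We first show that $P$ is $1$-stacked over some $P_0$ as in the statement, with an invariant subdivision. If $d\ge6$ or $m=1$, this is Theorem~\ref{thm:main}.

The remaining case is $p=3$, $m=2$. Cut $P$ along all missing faces with four vertices. This gives an invariant subdivision into simplicial $4$-polytopes without such missing faces, and $g_2$ is additive over the pieces. A piece with $g_2=0$ is a simplex \cite{Kalai}. Exactly one piece $P_0$ has $g_2=1$, so it is invariant. By the theorem of Nevo and Novinsky \cite{NN}, a simplicial $3$-sphere with $g_2=1$ and no missing face with four vertices is the join of a $3$-cycle and an $n$-cycle. As $G$ has odd order, it preserves both factors, so $3$ divides $n$. If $n=3$, then $P_0$ is the convex hull of two orbits that span $\RR^4$, and it is linearly isomorphic to $Q$.

In all cases, an interior $(d-1)$-cell of the subdivision has its boundary in $\partial P$. It is therefore a full hyperplane section of $P$. So the $d$-cells form a tree under adjacency, which we root at $P_0$. An invariant $d$-cell has the origin in its interior, so $G$ permutes the other $d$-cells freely. Deleting an orbit of leaves undoes a symmetric stacking, and we conclude by induction.
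\end{proof}

The second family in Theorem~\ref{thm:g2} has an analogue for every odd prime.

\begin{example}\label{ex:middle}
Let $m=2$ and $r=e=p-1$. Let $P'$ be a $p$-symmetric simplicial $(p-1)$-polytope that is not a simplex, for instance a symmetric stacking of $Q_{p,1}$. Let $P$ be the free sum of $P'$ and $Q_{p,1}$. Then $P$ is $p$-symmetric, and its $h$-polynomial is that of $P'$ times $[p]$. Hence
\[
g_{p-1}(P)=h_{p-1}(P')=1=g_{p-1}(Q_{p,2}).
\]

Suppose that $P$ were $(r-1)$-stacked over a polytope combinatorially equivalent to $Q_{p,2}$. Since $P$ has more than $2p$ vertices, the subdivision would contain a $d$-simplex. This simplex has $2p-1$ vertices, so $p$ of them lie in the same summand of $P$. They span a cell of dimension $p-1=d-r$, which must be a face of $P$. But a proper face of $P$ has at most $p-1$ vertices in each summand. So the implication from (1) to (3) in Theorem~\ref{thm:main} fails here.
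\end{example}

\begin{remark}
We do not know whether Theorem~\ref{thm:main} holds for $r=e$ when $m\ge3$. Our proof needs the equality $N_e=\ell N_{e-1}$ in Proposition~\ref{prop:dual}, which we derived from the triviality of $B(P)$ in both degrees $e-1$ and $e$.
\end{remark}

\begin{thebibliography}{KNNZ19}

\bibitem[Adi91]{AdinThesis}
R.~M. Adin, \emph{Combinatorial structure of simplicial complexes with symmetry}, Ph.D. thesis, Hebrew University, Jerusalem, 1991.

\bibitem[Adi95]{Adin}
R.~M. Adin, \emph{On face numbers of rational simplicial polytopes with symmetry}, Adv. Math. \textbf{115} (1995), 269--285.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[CJT23]{CJT}
J.~Cruickshank, B.~Jackson and S.~Tanigawa, \emph{Rigidity of symmetric simplicial complexes and the lower bound theorem}, arXiv:2304.04693.

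\bibitem[DD23]{DD}
A.~D'Al\`i and E.~Delucchi, \emph{Equivariant Hilbert and Ehrhart series under translative group actions}, arXiv preprint, 2023.

\bibitem[Eq26]{Eq}
\emph{Equality in the centrally symmetric lower bound theorem}, arXiv:2612.35776.

\bibitem[Kal87]{Kalai}
G.~Kalai, \emph{Rigidity and the lower bound theorem.~I}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem[KNNZ19]{KNNZ}
S.~Klee, E.~Nevo, I.~Novik and H.~Zheng, \emph{A lower bound theorem for centrally symmetric simplicial polytopes}, Discrete Comput. Geom. \textbf{61} (2019), 541--561; arXiv:1706.03447.

\bibitem[McM93]{McM93}
P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem[McM04]{McM04}
P.~McMullen, \emph{Triangulations of simplicial polytopes}, Beitr\"age Algebra Geom. \textbf{45} (2004), 37--46.

\bibitem[MW71]{MW}
P.~McMullen and D.~W. Walkup, \emph{A generalized lower-bound conjecture for simplicial polytopes}, Mathematika \textbf{18} (1971), 264--273.

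\bibitem[MN13]{MN}
S.~Murai and E.~Nevo, \emph{On the generalized lower bound conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013), 185--202.

\bibitem[Nag08]{Nagel}
U.~Nagel, \emph{Empty simplices of polytopes and graded Betti numbers}, Discrete Comput. Geom. \textbf{39} (2008), 389--410.

\bibitem[NN11]{NN}
E.~Nevo and E.~Novinsky, \emph{A characterization of simplicial polytopes with $g_2=1$}, J. Combin. Theory Ser. A \textbf{118} (2011), 387--395.

\bibitem[NZ21]{NZ}
I.~Novik and H.~Zheng, \emph{The stresses on centrally symmetric complexes and the lower bound theorems}, Algebr. Comb. \textbf{4} (2021), 541--549.

\bibitem[NZ26]{NZ26}
I.~Novik and H.~Zheng, \emph{Simplicial spheres with $g_k=1$}, arXiv:2601.10072.

\bibitem[Sta80]{Sta80}
R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem[Sta87]{Sta87}
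R.~P. Stanley, \emph{On the number of faces of centrally-symmetric simplicial polytopes}, Graphs Combin. \textbf{3} (1987), 55--66.

\bibitem[Sta96]{StaBook}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem[Ste94]{Ste}
J.~R. Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), 244--301.

\bibitem[SL96]{SL}
P.~Stevenhagen and H.~W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\end{thebibliography}

\end{document}
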